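\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[Sharp scattering at the big bang]{Sharp Scattering for Waves at Big Bang Singularities without Symmetry}
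\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a silent big bang metric of Kasner type over a closed manifold, with no symmetry assumed. Examples include metrics whose Kasner exponents vary in space, and the quiescent Einstein--scalar field solutions of Oude Groeniger, Petersen and Ringstr\"om. Waves on $g$ behave like $\varphi+\psi\log t$ at the singularity. We prove that, for every real $s$, the map from Cauchy data to $(\varphi,\psi)$ is an isomorphism from $H^{s+1/2}\times H^{s-1/2}$ onto the space of pairs with $\psi\in H^s$ and $\varphi-\Lambda\psi\in H^s$. Here $\Lambda$ is an explicit operator of logarithmic order. Li proved such a theorem for exact Kasner metrics on tori; on inhomogeneous backgrounds the known estimates lose derivatives. The correction $\Lambda$ resembles the twist in the trace maps of Usula's symbolic $0$-calculus, with the boundary frequency replaced by a non-commuting family of spatial Laplacians.
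\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed manifold. On a smooth globally hyperbolic spacetime with Cauchy surfaces diffeomorphic to $\Sigma$, the wave equation carries data on one such surface to data on another. The resulting map is an isomorphism of $H^{s+1/2}\times H^{s-1/2}$ for every $s\in\R$, because energy estimates can be run in both time directions.

This argument breaks down if one of the two surfaces is a big bang singularity. Consider a metric
\begin{equation}\label{eq:g}
g=-N^2dt^2+h
\end{equation}
on $(0,1]\times\Sigma$, where $h=h_t$ degenerates as $t\to0$. The basic examples are the Kasner metrics $-dt^2+\sum t^{2p_j}dx_j^2$ on a torus, with $\sum p_j=1$ and $p_j<1$. Near such a singularity, solutions of $\Box_gu=0$ blow up logarithmically:
\[
u=\varphi+\psi\log t+o(1),\qquad\varphi,\psi\in C^\infty(\Sigma).
\]
The \emph{scattering problem}, as formulated by Li \cite{Li}, asks for Hilbert spaces between which the map $\cS$, sending the Cauchy data at $t=1$ to $(\varphi,\psi)$, is an isomorphism. In other words, one wants to know exactly which data on the singularity come from waves of a given regularity.

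Much is known when variables can be separated. Ringstr\"om \cite{Rin20} developed a general theory of such equations, which on Kasner metrics finds the regularity of the asymptotic data up to an arbitrarily small loss. Franco-Grisales \cite{FG} parametrized solutions of separable silent equations by asymptotic data in $C^\infty$; see also \cite{AFF}. Li \cite[Theorem 1.3]{Li} solved the scattering problem for exact Kasner metrics on tori. He found that $\psi$ is half a derivative smoother than $\partial_tu$, and that $\varphi$ must be corrected by a logarithmic Fourier multiplier applied to $\psi$. A related correction occurs in the work of Cicortas \cite{Cic} on de Sitter space.

The singularities that form stably in general relativity are not of this kind: their Kasner exponents and Kasner directions vary from point to point \cite{FRS,OPR,FGR}. For inhomogeneous backgrounds, Ringstr\"om \cite{Rin21} derived asymptotics of waves and showed that the leading terms can be prescribed, with a substantial loss of derivatives. As far as we know, the scattering problem has remained open on such backgrounds, and the correct space of asymptotic data had not been identified.

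This paper solves the problem for a class of metrics which we call \emph{Kasner-type big bangs} (cf.\ Definition \ref{def:bb}). No symmetry is assumed, and the Kasner exponents need not be distinct, subcritical, or even convergent. Fix a smooth density on $\Sigma$, and let $A(t)\geq0$ be the self-adjoint operator with quadratic form $\int_\Sigma t^2N^2|df|_h^2$. Define
\begin{equation}\label{eq:Lambda-intro}
\Lambda=\int_0^1\frac{A(t)}{1+A(t)}\,\frac{dt}{t}.
\end{equation}
Roughly, $\Lambda$ measures the logarithmic time during which a given wave still oscillates. Our main result is the following.

\begin{thm*}
(Cf.\ Theorem \ref{thm:main} for the full statement) Let $g$ be a Kasner-type big bang. For every $s\in\R$, the map $\cS$ is an isomorphism of Hilbert spaces
\[
\cS:H^{s+1/2}(\Sigma)\times H^{s-1/2}(\Sigma)\longrightarrow\big\{(\varphi,\psi):\ \psi\in H^s(\Sigma),\ \varphi-\Lambda\psi\in H^s(\Sigma)\big\}.
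\]
\end{thm*}

The theorem also holds for the Klein--Gordon equation. It applies to all the Einstein--scalar field singularities in the main theorem of \cite{FGR} (Theorem \ref{thm:einstein}), and on exact Kasner metrics it reduces to Li's isomorphism. The correction $\Lambda$ cannot be omitted: generically, $\varphi$ misses $H^s$ by exactly one logarithm (Theorem \ref{thm:log}). For metrics with variable exponents, the range of $\cS$ determines the largest Kasner exponent as a function on $\Sigma$ (Proposition \ref{prop:packets}).

Let us describe the method. The correction $\Lambda$ has a parallel in Usula's work \cite{Usula} on boundary value problems for elliptic operators built from the vector fields $x\partial_x$ and $x\partial_y$. He studies the trace map in frequency space, as a function of $x\langle\eta\rangle$, where $\eta$ is dual to $y$. This map is not homogeneous in $\eta$, but it becomes so after a \emph{twist} by $\langle\eta\rangle^{-\mathfrak s}$, where $\mathfrak s$ is the action of $x\partial_x$ on the boundary coefficients. The sharp spaces for traces are then Sobolev spaces twisted in the same way, of a type introduced by Krainer and Mendoza \cite{KM}. For a double indicial root at $0$, the twist is
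\[
\langle\eta\rangle^{-\fN}=\begin{pmatrix}1&-\log\langle\eta\rangle\\0&1\end{pmatrix},\qquad\fN=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]

The wave operator at a big bang also has a double indicial root at $0$. However, it is hyperbolic, and there is no single function $x$: different directions degenerate at different rates, which depend on the point. A symbolic calculus adapted to these rates meets a basic obstacle. The commutator of two normalized frame fields contains a third one with coefficient $t^{1-p_j-p_k+p_l}$, and this need not be bounded. The operators $A(t)$ therefore fail to commute, even approximately.

In our setting, the role of $x\langle\eta\rangle$ is played by the operator $A(t)^{1/2}$, and the twist becomes $\exp(-\Lambda\fN)$. The proof has three parts.
\begin{enumerate}
\item We set up a small calculus of operators with a left and a right order, measured in powers of $(1+A)^{1/2}$. It uses only the monotonicity of $A(t)$ and bounds on two time derivatives. With it we construct a monotone energy at the level $H^{1/2}\times H^{-1/2}$.
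\item We twist the solution at each finite time, and bound the variation of the twisted trace by the spacetime integral which that energy controls. The twist is symplectic, so the reverse estimate follows by duality.
\item We pass to all $s$ by conjugation, using the standard pseudodifferential calculus.
\end{enumerate}
Several ingredients are classical. The correction term in our energy is an operator version of the first WKB correction to the adiabatic invariant. The spacetime estimate is in the tradition of Morawetz \cite{Mor} and Kato \cite{Kato}. For the integral formula solving the Sylvester equation, see \cite{BR}. The form of the answer is modeled on \cite{Li}. We treat scalar linear waves only: we do not extend Li's second theorem, on linearized gravity, and our hypotheses exclude Mixmaster singularities.

The paper is organized as follows. \S\ref{sec:primer} introduces the class of metrics. \S\ref{sec:model} and \S\ref{sec:twist} contain the main estimates, for a model equation. \S\ref{sec:mapping} proves mapping properties and defines the twisted Sobolev spaces. In \S\ref{sec:scattering} we prove the main theorem and apply it to solutions of the Einstein equations. \S\ref{sec:regularity} concerns the regularity of $\varphi$ and $\psi$ separately.

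\subsection*{Conventions}
We write $\tau=\log t$, and a prime denotes $\partial_\tau$. Functions are real-valued, except in \S\ref{subsec:ex3}. We fix a Riemannian metric $h_0$ on $\Sigma$, with Laplacian $\Delta_0\geq0$. Inner products, adjoints and divergences refer to its volume density unless stated otherwise. We put $P=(1+\Delta_0)^{1/2}$, $\|f\|_s=\|P^sf\|$ and $\langle\tau\rangle=1+|\tau|$. Inequalities between operators are inequalities of quadratic forms. The constants $C,c,\eps>0$ may change from line to line, but never depend on $\tau$ or on the solution. We write $x\simeq y$ if $cy\leq x\leq Cy$.

\section{A primer on waves near a big bang}\label{sec:primer}

\subsection{Kasner-type big bangs}

\begin{defn}
A family of smooth functions or vector fields on $\Sigma$, depending continuously on $\tau\leq0$, is \emph{bounded} if each of its $C^k$ norms is bounded. It is \emph{negligible} if each $C^k$ norm is $O(e^{\eps\tau})$ for some $\eps>0$. We use the same words for families of pseudodifferential operators in $\Psi^0(\Sigma)$, with seminorms in place of $C^k$ norms.
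\end{defn}

Given a smooth metric \eqref{eq:g}, define a cometric $\sa$ and a positive function $m$ by
\[
\sa=(tN)^2h^{-1},\qquad m\,d\mathrm{vol}_{h_0}=(tN)^{-1}d\mathrm{vol}_h.
\]

\begin{defn}\label{def:bb}
The metric $g$ is a \emph{Kasner-type big bang} if:
\begin{itemize}
\item[(B1)] there are constants $\kappa,K>0$ such that $2\kappa\,\sa\leq\sa'\leq K\sa$ and $-K\sa\leq\sa''\leq K\sa$, as quadratic forms on $T^*\Sigma$;
\item[(B2)] $\sa=\sum_jX_j\otimes X_j$ for finitely many negligible vector fields $X_j$;
\item[(B3)] $(\log m)'$ is negligible.
\end{itemize}
\end{defn}

\begin{rem}
Suppose that $N=1$, and let $\cK$ be $t$ times the Weingarten map of the slices. Its eigenvalues are the instantaneous Kasner exponents. Condition (B1) says that they stay below $1-\kappa$, which is a form of the silence condition of \cite{Rin21}, and that $\cK$ and $\cK'$ are bounded with respect to $h$. Condition (B3) says that $\tr\cK\to1$. If the conditions hold only for $t\leq t_1$, we can replace $t$ by $t/t_1$, which does not change $tN$.
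\end{rem}

\subsection{The wave equation}
We fix a Kasner-type big bang $g$, and a smooth function $V$ such that $(tN)^2V$ is negligible. We study
\begin{equation}\label{eq:wave}
\Box_gu=Vu.
\end{equation}
Define
\[
A=-\dv(\sa\,d\,\cdot)=\sum_jX_j^*X_j.
\]
For each $\tau$, this is a non-negative self-adjoint elliptic operator. We have $(tN)^2\Box_gu=m^{-1}\big(-(mu')'+\dv(m\,\sa\,du)\big)$, so \eqref{eq:wave} becomes
\begin{equation}\label{eq:wave2}
u''+(\log m)'u'+Au+W_0u=0,\qquad W_0=(tN)^2V-\sum_j(X_j\log m)X_j.
\end{equation}
By (B3), $\log m$ is bounded, so the functions $X_j\log m$ are negligible. The \emph{model equation} is
\begin{equation}\label{eq:model}
u''+Au=0.
\end{equation}
Both equations are well posed on compact time intervals, in $C^\infty\times C^\infty$ and in
\[
\cH_C^s=H^{s+1/2}\times H^{s-1/2}.
\]

We shall use the following functions of $A$:
\[
B=(1+A)^{1/2},\qquad R=(1+A)^{-1},\qquad\chi=A^{1/2}B^{-1}.
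\]
Thus $B\geq1$, $0\leq\chi\leq1$, and $\chi^2=AR=1-R$. Powers of $B$ weigh the high frequencies $A\gg1$, where waves oscillate. The factor $\chi$ vanishes at the low frequencies $A\ll1$, where waves are frozen. Condition (B1) gives
\begin{equation}\label{eq:monotone}
e^{-K(\sigma-\tau)}A(\sigma)\leq A(\tau)\leq e^{-2\kappa(\sigma-\tau)}A(\sigma),\qquad R(\sigma)\leq R(\tau)\qquad(\tau\leq\sigma\leq0).
\end{equation}
In particular $B^2\leq CP^2$. The square root is operator monotone, so
\begin{equation}\label{eq:BP}
\|f\|\leq\|B^{1/2}f\|\leq C\|f\|_{1/2},\qquad c\|f\|_{-1/2}\leq\|B^{-1/2}f\|\leq\|f\|.
\end{equation}
At $\tau=0$ we have $\|B^{\pm1/2}f\|\simeq\|f\|_{\pm1/2}$.

\subsection{The guiding example}\label{subsec:ex1}
Let $e_1,\dots,e_n$ be any frame on $\Sigma$, with dual coframe $\omega_1,\dots,\omega_n$. Let $p_1,\dots,p_n$ be smooth functions with $\sum p_j=1$ and $p_j<1$. Consider
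\begin{equation}\label{eq:example}
g=-dt^2+\sum_jt^{2p_j(x)}\omega_j^2.
\end{equation}
We take $X_j=t^{1-p_j}e_j$. Then $\sa'=\sum2(1-p_j)X_j\otimes X_j$, and similarly for $\sa''$, while $m$ does not depend on $t$. Hence $g$ is a Kasner-type big bang. We return to this example in \S\ref{subsec:ex2} and \S\ref{subsec:ex3}.

\section{The model problem}\label{sec:model}

In this section and the next we use only (B1), and all constants depend only on $\kappa$ and $K$. An \emph{operator} is a continuous linear map on $C^\infty(\Sigma)$ with a formal adjoint of the same kind. The differentiations in $\tau$ performed below are justified in the Appendix.

\subsection{Operators with a left and a right order}

\begin{defn}
A family of operators $F$ belongs to $\cO(\alpha,\beta)$ if
\[
|\ip{Ff_1}{f_2}|\leq C\,\|\chi B^\beta f_1\|\,\|\chi B^\alpha f_2\|\qquad(f_1,f_2\in C^\infty),
\]
with $C$ independent of $\tau$ and of any other parameter in the family.
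\end{defn}

These classes increase with $\alpha$ and $\beta$, and taking adjoints exchanges the two orders. Since $\chi B=A^{1/2}$, condition (B1) gives
\begin{equation}\label{eq:A-orders}
A',A''\in\cO(1,1),\qquad A'\geq2\kappa A.
\end{equation}
For an operator $F$, put
\[
\sS(F)=\int_0^\infty e^{-rB}Fe^{-rB}\,dr.
\]
This is the unique operator $Y$ with $BY+YB=F$, as one sees by integrating the $r$-derivatives of $e^{-rB}Fe^{-rB}$ and $e^{-rB}Ye^{-rB}$.

\begin{lem}\label{lem:calculus}
Let $F\in\cO(\alpha,\beta)$.
\begin{enumerate}
\item If $b(B)$ is an operator and $|b(\mu)|\leq C\mu^\gamma$ for $\mu\geq1$, then $b(B)F\in\cO(\alpha+\gamma,\beta)$ and $Fb(B)\in\cO(\alpha,\beta+\gamma)$.
\item If $\tilde F\in\cO(-\beta,\gamma)$, then $F\tilde F\in\cO(\alpha,\gamma)$.
\item If $0<\theta<1$, then $\sS(F)\in\cO(\alpha-1+\theta,\beta-\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Point 1 is the spectral theorem. For Point 2, the bound $\chi\leq1$ and duality give $\|B^\beta\tilde Ff\|\leq C\|\chi B^\gamma f\|$, which we insert in the estimate for $F$. For Point 3, put $y_1=\chi B^{\beta-\theta}f_1$ and $y_2=\chi B^{\alpha-1+\theta}f_2$. Then
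\[
|\ip{\sS(F)f_1}{f_2}|\leq C\int_0^\infty\big(r^{\theta-1/2}\|B^\theta e^{-rB}y_1\|\big)\big(r^{1/2-\theta}\|B^{1-\theta}e^{-rB}y_2\|\big)\,dr.
\]
We apply the Cauchy--Schwarz inequality, and use the identity
\[
\int_0^\infty r^{2\theta-1}\|B^\theta e^{-rB}y\|^2dr=4^{-\theta}\Gamma(2\theta)\|y\|^2
\]
for $\theta$ and for $1-\theta$.
\end{proof}

Define the symmetric operator $Z=2\sS(B')$, so that
\begin{equation}\label{eq:Z}
BZ+ZB=2B'.
\end{equation}

\begin{lem}\label{lem:orders}
We have $B'\geq0$, and:
\begin{enumerate}
\item $B'\in\cO(\theta,1-\theta)$ for $0<\theta<1$, and $B'\in\cO(0,\frac54)$;
\item $Z\in\cO(0,0)$ and $Z'\in\cO(\frac14,\frac14)$.
\end{enumerate}
\end{lem}

\begin{proof}
Differentiating $B^2=1+A$ gives $BB'+B'B=A'$, so $B'=\sS(A')$. Thus $B'\geq0$, and $B'\in\cO(\theta,1-\theta)$ by \eqref{eq:A-orders} and Lemma \ref{lem:calculus}. Next,
\[
B'=B^{-1}A'-B^{-1}B'B.
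\]
The first term is in $\cO(0,1)$. The second is in $\cO(-\frac14,\frac54)$, because $B'\in\cO(\frac34,\frac14)$. This proves Point 1.

From $B'\in\cO(\frac12,\frac12)$ we get $Z\in\cO(0,0)\cap\cO(-\frac14,\frac14)$. Hence $B'Z\in\cO(\frac34,\frac14)$, and its adjoint $ZB'$ is in $\cO(\frac14,\frac34)$. Since $B'$ is symmetric, it lies in both $\cO(\frac54,0)$ and $\cO(0,\frac54)$, so $(B')^2\in\cO(\frac54,\frac54)$. Therefore
\[
B''=\sS\big(A''-2(B')^2\big)\in\cO(\tfrac34,\tfrac34).
\]
Differentiating \eqref{eq:Z}, we find $Z'=\sS(2B''-B'Z-ZB')\in\cO(\frac14,\frac14)$.
\end{proof}

For $\lambda\geq1$, put $G=(B+\lambda)^{-1}$. The next lemma estimates the two error terms that will appear in the energy identity.

\begin{lem}\label{lem:errors}
Uniformly in $\lambda\geq1$:
\begin{enumerate}
\item $(GZBG)'\in\cO(-\frac34,\frac14)$;
\item $(G\chi^2G)'=GFG$ with $F\in\cO(0,1)$.
\end{enumerate}
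\end{lem}

\begin{proof}
We have $G\leq B^{-1}$, $BG\leq1$ and $\lambda G\leq1$. Also $G'=-GB'G$, and $(BG)'=\lambda GB'G$ because $BG=1-\lambda G$. Hence
\[
(GZBG)'=-(GB')(GZBG)+GZ'BG+(GZ\lambda G)(B'G).
\]
In the first term, $GB'\in\cO(-\frac34,\frac34)$ and $GZBG\in\cO(-1,0)\subset\cO(-\frac34,\frac14)$. The second term is in $\cO(-\frac34,\frac14)$. In the third term, $GZ\lambda G\in\cO(-1,0)$ and $B'G\in\cO(0,\frac14)$. Point 1 follows from Lemma \ref{lem:calculus}.

For Point 2, we have $F=-B'G\chi^2+RA'R-\chi^2GB'$. The three terms lie in $\cO(0,\frac14)$, $\cO(-1,-1)$ and $\cO(-\frac12,\frac12)$, respectively.
\end{proof}

\subsection{A monotone energy}
For a pair of smooth functions $(u,v)$, define at time $\tau$
\[
E=\|\chi B^{1/2}u\|^2+\|B^{-1/2}v\|^2,\qquad M=\|\chi B^{1/4}u\|^2+\|\chi B^{-3/4}v\|^2.
\]

\begin{prop}\label{prop:energy}
Let $u$ be a smooth solution of \eqref{eq:model}, and let $v=u'$. Then
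\[
E(\tau)+\int_\tau^\sigma M(r)\,dr\leq CE(\sigma)\qquad(\tau\leq\sigma\leq0).
\]
\end{prop}

\begin{proof}
Let $0<\delta<1$, and replace $A$ by $\delta^2A$ and $v$ by $\delta v$. This preserves \eqref{eq:A-orders} with the same constants, so the constants in the previous lemmas do not depend on $\delta$. By the spectral theorem, it changes $E$ and $M$ by factors bounded above and below in terms of $\delta$. Hence it suffices to prove the estimate, for one small $\delta$, for solutions of
\[
\delta u'=v,\qquad\delta v'=-Au.
\]
For $\lambda\geq1$, put $p=Gu$ and $q=Gv$, and define
\[
E_\lambda=\ip{AGu}{u}+\ip{Gv}{v},\qquad I_\lambda=\ip{ZBp}{q},\qquad J_\lambda=\ip{\chi^2p}{q}.
\]

We first differentiate $E_\lambda$. The terms containing $\delta^{-1}$ cancel. Since $AG=B-\lambda+(\lambda^2-1)G$, we get
\[
E_\lambda'=\ip{B'u}{u}-(\lambda^2-1)\ip{B'p}{p}-\ip{B'q}{q}.
\]
Substituting $u=(B+\lambda)p$ and using $BB'+B'B=A'$, this becomes
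\begin{equation}\label{eq:E}
E_\lambda'=\lambda\ip{A'p}{p}+\ip{B'p}{p}+\ip{B'Bp}{Bp}-\ip{B'q}{q}.
\end{equation}
The last two terms have no sign, and $I_\lambda$ is designed to remove them. By \eqref{eq:Z}, we have $\ip{ZBf}{f}=\ip{B'f}{f}$ for every $f$. Using $A=B^2-1$, we obtain
\begin{equation}\label{eq:I}
\begin{split}
\delta I_\lambda'&=\ip{ZBq}{q}-\ip{ZBp}{Ap}+\delta\ip{(GZBG)'u}{v}\\
&=\ip{B'q}{q}-\ip{B'Bp}{Bp}+\ip{B'p}{p}+\delta\ip{(GZBG)'u}{v}.
\end{split}
\end{equation}
By Lemma \ref{lem:errors}, the last term is at most $C\delta M$ in absolute value. The same lemma, together with $\ip{\chi^2p}{Ap}\leq\|\chi Bp\|^2$, gives
\begin{equation}\label{eq:J}
\delta J_\lambda'\geq\|\chi q\|^2-\|\chi Bp\|^2-C\delta\|\chi Bp\|\,\|\chi q\|.
\end{equation}

Now put $\mathcal E_\lambda=E_\lambda+\delta I_\lambda+\delta\kappa\lambda J_\lambda$. We add \eqref{eq:E}, \eqref{eq:I} and $\kappa\lambda$ times \eqref{eq:J}. Since $B'\geq0$ and $\ip{A'p}{p}\geq2\kappa\|\chi Bp\|^2$, for small $\delta$ we find
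\begin{equation}\label{eq:Elambda}
\mathcal E_\lambda'\geq\tfrac12\kappa\lambda\big(\|\chi BGu\|^2+\|\chi Gv\|^2\big)-C\delta M,
\end{equation}
with $C$ independent of $\lambda$ and $\delta$. Moreover $E_\lambda=\|\chi BG^{1/2}u\|^2+\|G^{1/2}v\|^2$. From $Z\in\cO(0,0)$ and $G\leq\lambda G\leq1$ we get $|I_\lambda|+\lambda|J_\lambda|\leq CE_\lambda$. So $\frac12E_\lambda\leq\mathcal E_\lambda\leq2E_\lambda$ for small $\delta$.

Finally, we integrate \eqref{eq:Elambda} over $[\tau,\sigma]$, and then against $\lambda^{-3/2}d\lambda$ over $[1,\infty)$. For $\mu\geq1$,
\[
\int_1^\infty\frac{\lambda^{-3/2}\,d\lambda}{\mu+\lambda}\simeq\mu^{-1},\qquad\int_1^\infty\frac{\lambda^{-1/2}\,d\lambda}{(\mu+\lambda)^2}\simeq\mu^{-3/2}.
\]
By the spectral theorem, the result is
\[
CE(\sigma)\geq cE(\tau)+(c-C\delta)\int_\tau^\sigma M(r)\,dr,
\]
with $c$ and $C$ independent of $\delta$. We conclude by taking $\delta$ small.
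\end{proof}

\begin{rem}
For a single $\lambda$, the positive term in \eqref{eq:Elambda} is too weak at high frequency to absorb $\delta M$. The integration in $\lambda$ gains the missing quarter of a derivative.
\end{rem}

\section{The twisted trace}\label{sec:twist}

The energy $E$ does not control the low frequencies of $u$, which grow linearly in $\tau$. The twist removes this growth.

\subsection{The twist at finite time}

\begin{defn}
For $\tau\leq0$, put
\[
T=T(\tau)=\int_\tau^0R(\sigma)\,d\sigma,\qquad\cN_\tau(u,v)^2=\|B^{1/2}(u+Tv)\|^2+\|B^{-1/2}v\|^2.
\]
We call $\cN_\tau$ the \emph{twisted norm}.
\end{defn}

The operator $T$ is symmetric, $T'=-R$, and $(u+Tv,v)=\exp(T\fN)(u,v)$.

\begin{lem}\label{lem:T}
For every smooth $f$:
\begin{enumerate}
\item $\|A^{1/2}Tf\|\leq C\|B^{-1}f\|$ and $\|B^{1/2}Tf\|\leq|\tau|\,\|B^{-1/2}f\|$;
\item $\displaystyle\int_{-\infty}^0\big(\|A^{1/2}Rf\|^2+\|A^{1/2}Tf\|^2\big)\,d\tau\leq C\|f\|^2$.
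\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho(\sigma)=\|A(\sigma)^{1/2}R(\sigma)f\|$. By \eqref{eq:monotone},
\begin{equation}\label{eq:conv}
\|A(\tau)^{1/2}T(\tau)f\|\leq\int_\tau^0e^{-\kappa(\sigma-\tau)}\rho(\sigma)\,d\sigma.
\end{equation}
For $\sigma\geq\tau$ we have $\rho(\sigma)^2\leq\ip{R(\sigma)f}{f}\leq\|B(\tau)^{-1}f\|^2$, which proves the first bound. The second follows from $0\leq T\leq|\tau|R\leq|\tau|B^{-1}$.

Next, $-\ip{Rf}{f}'=\ip{A'Rf}{Rf}\geq2\kappa\rho^2$. Hence $\int\rho^2\,d\tau\leq\|f\|^2/(2\kappa)$. Point 2 follows from this, \eqref{eq:conv} and Young's inequality.
\end{proof}

It is convenient to replace $u+Tv$ by a smoothed version.

\begin{lem}\label{lem:equiv}
Let $z=Ru+TRv$. Then $\cN_\tau(u,v)^2\simeq E+\|z\|^2$.
\end{lem}

\begin{proof}
Put $w=u+Tv$. Since $B=\chi^2B+B^{-1}$, we have
\[
\|B^{1/2}w\|\simeq\|\chi B^{1/2}w\|+\|w\|.
\]
By Lemma \ref{lem:T}, $\|\chi B^{1/2}(w-u)\|\leq\|A^{1/2}Tv\|\leq C\|B^{-1/2}v\|$. The same lemma shows that $A^{1/2}T$, and hence $TA^{1/2}$, is bounded on $L^2$. Since
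\[
w-z=\chi^2u+TA^{1/2}\chi B^{-1}v,
\]
we get $\|w-z\|^2\leq CE$. These estimates give both inequalities.
\end{proof}

\subsection{Conservation of the twisted norm}

\begin{thm}\label{thm:model}
Every smooth solution of \eqref{eq:model} satisfies
\[
\cN_\tau(u,u')\leq C\,\cN_\sigma(u,u')\qquad\text{for all }\tau,\sigma\leq0.
\]
\end{thm}

\begin{proof}
Put $v=u'$, and suppose first that $\tau\leq\sigma$. Using $T'=-R$, $v'=-Au$ and $R-R^2=AR^2$, we compute
\[
z'=R'u+AR^2v+TR'v-TARu.
\]
We pair this with a fixed smooth function $f$. Since $R'=-RA'R$ and $\|A^{1/2}RTf\|\leq\|A^{1/2}Tf\|$, we get
\[
|\ip{z'}{f}|\leq C\big(\|A^{1/2}Ru\|+\|A^{1/2}Rv\|\big)\big(\|A^{1/2}Rf\|+\|A^{1/2}Tf\|\big).
\]
The first factor is at most $2M^{1/2}$, because $A^{1/2}R=\chi B^{-1}$. By Lemma \ref{lem:T} and Proposition \ref{prop:energy},
\[
|\ip{z(\tau)-z(\sigma)}{f}|\leq C\Big(\int_\tau^\sigma M\Big)^{1/2}\|f\|\leq CE(\sigma)^{1/2}\|f\|.
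\]
Hence $E(\tau)+\|z(\tau)\|^2\leq C\big(E(\sigma)+\|z(\sigma)\|^2\big)$. By Lemma \ref{lem:equiv}, this is the claim for $\tau\leq\sigma$.

For the other direction we use the symplectic form
\[
\Omega\big((u,v),(\tilde u,\tilde v)\big)=\ip{u}{\tilde v}-\ip{v}{\tilde u},
\]
which is constant on pairs of solutions. Since $T$ is symmetric, $\Omega$ is unchanged if we replace $u$ and $\tilde u$ by $u+Tv$ and $\tilde u+T\tilde v$. Thus the twisted norm is its own dual:
\[
\cN_\tau(u,v)=\sup_{(\tilde u,\tilde v)\neq0}\frac{|\Omega((u,v),(\tilde u,\tilde v))|}{\cN_\tau(\tilde u,\tilde v)}.
\]
Let $\tau\geq\sigma$, and regard $(\tilde u,\tilde v)$ as the data at time $\tau$ of a second solution. Evaluating $\Omega$ at time $\sigma$, and applying the first part to $\tilde u$, we find
\[
|\Omega|\leq\cN_\sigma(u,u')\,\cN_\sigma(\tilde u,\tilde u')\leq C\,\cN_\sigma(u,u')\,\cN_\tau(\tilde u,\tilde u').
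\]
Taking the supremum completes the proof.
\end{proof}

\section{Commutators and mapping properties}\label{sec:mapping}

\subsection{Lower order terms}
The results of this subsection use only (B2). Recall that the powers $P^s$ are pseudodifferential operators \cite{Seeley}.

\begin{defn}
We denote by $\cW$ the space of families $Q_0+\sum_jQ_jX_j$, where $Q_0$ and the $Q_j$ are negligible in $\Psi^0(\Sigma)$.
\end{defn}

For example, $W_0\in\cW$.

\begin{lem}\label{lem:W}
Let $s\in\R$, let $W\in\cW$, and let $Q$ be negligible in $\Psi^0(\Sigma)$.
\begin{enumerate}
\item The families $W^*$, $P^sWP^{-s}$ and $P^sAP^{-s}-A$ belong to $\cW$.
\item The $L^2$ operator norms of $WB^{-1}$, $B^{-1/2}WB^{-1/2}$ and $B^{-1/2}QB^{1/2}$ are $O(e^{\eps\tau})$.
\item For $\tau$ sufficiently negative, $1+A+W:H^{s+2}\to H^s$ is invertible, and
\[
\|P^s(1+A+W)^{-1}P^{-s}-R\|_{L^2\to L^2}\leq Ce^{\eps\tau}.
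\]
If $W=0$, this holds for all $\tau\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Products, adjoints and commutators of scalar pseudodifferential operators are continuous operations. Hence
\[
X_j^*+X_j=-\dv X_j,\qquad[X_j,Q],\qquad P^sX_jP^{-s}-X_j,\qquad P^sQP^{-s}
\]
are negligible in $\Psi^0$. In particular $X_jQ\in\cW$, and Point 1 follows from $A=\sum X_j^*X_j$.

For Point 2 we use $\|Bf\|^2=\|f\|^2+\sum\|X_jf\|^2$. This shows that $WB^{-1}$ and $W^*B^{-1}$ have norm $O(e^{\eps\tau})$. The three lines theorem, applied to $B^{-\zeta}WB^{\zeta-1}$ for $0\leq\operatorname{Re}\zeta\leq1$, gives the second bound. Since $X_jQ^*\in\cW$, both $Q^*$ and $BQ^*B^{-1}$ have norm $O(e^{\eps\tau})$. We interpolate in the same way and take adjoints.

For Point 3, write $P^s(1+A+W)P^{-s}=(1+W_sR)(1+A)$, with $W_s\in\cW$. Since $\|W_sR\|\leq Ce^{\eps\tau}$, a Neumann series gives the claim. If $W=0$, the remaining values of $\tau$ form a compact interval, on which $R$ is bounded on $H^s$ by ellipticity.
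\end{proof}

\subsection{The twisted Sobolev spaces}
By Lemma \ref{lem:W}, $R$ is uniformly bounded on every $H^s$. The coefficients of $A$ are negligible, and $AR=RA=1-R$. Therefore
\begin{equation}\label{eq:AR}
\|ARf\|_s\leq C\min\big(\|f\|_s,\ e^{\eps\tau}\|f\|_{s+2}\big).
\end{equation}
It follows that the integral \eqref{eq:Lambda-intro}, namely
\[
\Lambda=\int_{-\infty}^0AR\,d\tau,
\]
converges as a map $H^{s+2}\to H^s$ for every $s$. So $\Lambda$ acts on distributions and preserves $C^\infty$. It is related to $T$ by
\begin{equation}\label{eq:T-Lambda}
T(\tau)=-\tau-\int_\tau^0AR\,d\sigma.
\end{equation}

\begin{defn}
The \emph{twisted Sobolev space} $\cH^s_\infty$ is the space of pairs of distributions $(\varphi,\psi)$ for which
\[
\|(\varphi,\psi)\|_{\cH^s_\infty}^2=\|\varphi-\Lambda\psi\|_s^2+\|\psi\|_s^2<\infty.
\]
\end{defn}

The twist $\exp(-\Lambda\fN)$ is an isometry from $\cH_\infty^s$ onto $H^s\times H^s$, and it restricts to a bijection of $C^\infty\times C^\infty$. Thus $\cH^s_\infty$ is a Hilbert space in which smooth pairs are dense. It embeds continuously in $H^{s-2}\times H^{s-2}$.

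\begin{lem}\label{lem:Lambda-comm}
The operator $P^s\Lambda P^{-s}-\Lambda$ is bounded on $L^2$. Consequently,
\[
\|(\varphi,\psi)\|_{\cH^s_\infty}^2\simeq\|P^s\varphi-\Lambda P^s\psi\|^2+\|P^s\psi\|^2.
\]
\end{lem}

\begin{proof}
The operator equals $\int_{-\infty}^0(R-P^sRP^{-s})\,d\tau$, and Point 3 of Lemma \ref{lem:W} applies.
\end{proof}

Although $\Lambda$ is an integral over all times, the space $\cH^s_\infty$ depends only on the leading behavior of the metric at the singularity.

\begin{prop}
Let $g$ and $\tilde g$ be Kasner-type big bangs with $|\sa-\tilde\sa|\leq Ce^{\eps\tau}\sa$ as quadratic forms. Then they define the same spaces $\cH^s_\infty$.
\end{prop}

\begin{proof}
We have $\sa\simeq\tilde\sa$. From $R-\tilde R=R(\tilde A-A)\tilde R$ we get
\[
|\ip{(R-\tilde R)f_1}{f_2}|\leq Ce^{\eps\tau}\|\tilde A^{1/2}\tilde Rf_1\|\,\|A^{1/2}Rf_2\|\leq Ce^{\eps\tau}\|f_1\|\,\|f_2\|.
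\]
So $\Lambda-\tilde\Lambda$ is bounded on $L^2$. By Lemma \ref{lem:Lambda-comm}, it is bounded on every $H^s$.
\end{proof}

\subsection{The guiding example (continued)}\label{subsec:ex2}
Suppose that all the exponents in \eqref{eq:example} equal $1/n$, with $n\geq2$, and take $h_0=\sum\omega_j^2$. Put $x=t^{1-1/n}$. Then $A=x^2\Delta_0$, and
\[
\Lambda=\frac{n}{n-1}\log P.
\]
Since $\log t=\frac n{n-1}\log x$, the space $\cH^s_\infty$ is Usula's twisted space $H^{s-\fN}$ for the coefficients of $1$ and $\log x$ \cite[\S7]{Usula}.

Next, consider an exact Kasner metric on a flat torus, with $\xi\in\mathbb Z^n$. Then $A$ is the Fourier multiplier $a=\sum t^{2-2p_j}\xi_j^2$. For $\xi\neq0$, let $t_*=e^{\tau_*}\leq1$ be the time at which $a=1$. The symbol of $\Lambda$ satisfies
\[
\Lambda(\xi)+\log t_*=\int_{-\infty}^{\tau_*}\frac{a}{1+a}\,d\tau-\int_{\tau_*}^0\frac{d\tau}{1+a}.
\]
Both integrals lie in $[0,1/(2\kappa)]$. Hence $\cH^s_\infty$ is defined by $\psi\in H^s$ and $\varphi+(\log t_*)\psi\in H^s$. This is the space found in \cite{Li}.

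\section{The scattering isomorphism}\label{sec:scattering}

We can now state the main result in full.

\begin{thm}\label{thm:main}
Let $g$ be a Kasner-type big bang, let $(tN)^2V$ be negligible, and let $s\in\R$. Given $(u_0,u_1)\in\cH^s_C$, let $u$ be the solution of $\Box_gu=Vu$ with $u=u_0$ and $\partial_tu=u_1$ at $t=1$.
\begin{enumerate}
\item Uniformly in $\tau\leq0$, we have $\cN_\tau(P^su,P^su')\simeq\|(u_0,u_1)\|_{\cH^s_C}$.
\item There is a unique pair $(\varphi,\psi)=\cS(u_0,u_1)$ such that
\[
\|u-\varphi-\psi\log t\|_{s-2}+\|t\partial_tu-\psi\|_{s-2}\leq Ct^\eps\|(u_0,u_1)\|_{\cH^s_C}.
\]
\item The map $\cS$ is an isomorphism of Hilbert spaces $\cH^s_C\to\cH^s_\infty$.
\end{enumerate}
\end{thm}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Point 1]
By density we may assume that $u$ is smooth. By \eqref{eq:wave2} and Lemma \ref{lem:W}, the function $y=P^su$ solves
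\[
y''+Ay=f,\qquad f=-Qy'-Wy,
\]
where $Q$ is negligible in $\Psi^0$ and $W\in\cW$. Put $\nu(\tau)=\cN_\tau(y,y')$. Lemma \ref{lem:T} gives
\begin{equation}\label{eq:untwist}
\|B^{1/2}y\|\leq\langle\tau\rangle\,\nu(\tau),\qquad\cN_\tau(0,f)\leq\langle\tau\rangle\,\|B^{-1/2}f\|.
\end{equation}
By Point 2 of Lemma \ref{lem:W},
\[
\|B^{-1/2}f\|\leq Ce^{\eps\tau}\big(\|B^{1/2}y\|+\|B^{-1/2}y'\|\big).
\]
Duhamel's formula and Theorem \ref{thm:model} now show that, for all $\tau,\sigma\leq0$,
\[
\nu(\tau)\leq C\nu(\sigma)+C\Big|\int_\sigma^\tau\langle r\rangle^2e^{\eps r}\nu(r)\,dr\Big|.
\]
The weight is integrable on $(-\infty,0]$, so Gr\"onwall's inequality gives $\nu(\tau)\leq C\nu(\sigma)$. Finally, $T(0)=0$, and therefore $\nu(0)\simeq\|(u_0,u_1)\|_{\cH^s_C}$.
\end{proof}

\begin{proof}[Proof of Point 2]
By Point 1, \eqref{eq:BP} and \eqref{eq:untwist},
\[
\langle\tau\rangle^{-1}\|u\|_s+\|u'\|_{s-1/2}\leq C\|(u_0,u_1)\|_{\cH^s_C}.
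\]
In \eqref{eq:wave2}, every term other than $u''$ has negligible coefficients. So $\|u''\|_{s-2}\leq Ce^{\eps\tau}\|(u_0,u_1)\|_{\cH^s_C}$. We integrate this twice from $-\infty$. Uniqueness is clear.
\end{proof}

\begin{proof}[Proof of Point 3]
Let $u$ be smooth. Point 2 holds for every $s$, so $\varphi$ and $\psi$ are smooth. With $y=P^su$, formula \eqref{eq:T-Lambda} and the bound \eqref{eq:AR} give
\[
y'\to P^s\psi,\qquad y+Ty'=y-\tau y'-\Big(\int_\tau^0AR\,d\sigma\Big)y'\to P^s\varphi-\Lambda P^s\psi
\]
in $C^\infty$ as $\tau\to-\infty$. Moreover $\|(B^{\pm1/2}-1)f\|\leq\|Af\|\leq Ce^{\eps\tau}\|f\|_2$. Hence
\[
\cN_\tau(y,y')^2\to\|P^s\varphi-\Lambda P^s\psi\|^2+\|P^s\psi\|^2.
\]
Point 1 and Lemma \ref{lem:Lambda-comm} now give
\begin{equation}\label{eq:iso}
\|\cS(u_0,u_1)\|_{\cH^s_\infty}\simeq\|(u_0,u_1)\|_{\cH^s_C}.
\end{equation}
By Point 2, $\cS$ is continuous into $H^{s-2}\times H^{s-2}$. So \eqref{eq:iso} extends by density to all of $\cH^s_C$. Thus $\cS$ is bounded and injective, with closed range.

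It remains to show that the range is dense. Let $\varphi,\psi$ be smooth. For $k\in\mathbb N$, let $u_k$ be the solution with data $(\varphi-k\psi,\psi)$ at $\tau=-k$, and let $(\varphi_k,\psi_k)$ be its asymptotic data. For every $r\in\R$, formula \eqref{eq:T-Lambda} shows that at $\tau=-k$
\[
P^ru_k+TP^ru_k'=P^r\varphi-\Big(\int_{-k}^0AR\,d\sigma\Big)P^r\psi.
\]
This is bounded in $C^\infty$, uniformly in $k$. By \eqref{eq:BP} and Point 1, the Cauchy data of the $u_k$ at $t=1$ are bounded in every $\cH^r_C$. Point 2, applied at $\tau=-k$, then gives
\[
\|\psi_k-\psi\|_{r-2}\leq Ce^{-\eps k},\qquad\|\varphi_k-\varphi\|_{r-2}\leq C(1+k)e^{-\eps k}.
\]
So $(\varphi_k,\psi_k)\to(\varphi,\psi)$ in $C^\infty$, and hence in $\cH^s_\infty$. Smooth pairs are dense in $\cH^s_\infty$, so $\cS$ is onto.
\end{proof}

\subsection{Solutions of the Einstein equations}
Let $n=\dim\Sigma\geq3$, and consider the Einstein--scalar field equations
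\[
\Ric_g=d\phi\otimes d\phi+\tfrac2{n-1}U(\phi)g,\qquad\Box_g\phi=U^{(1)}(\phi).
\]
We assume that the derivatives of the potential satisfy $|U^{(j)}(y)|\leq c_je^{2(1-\sigma_0)|y|}$ for all $j\geq0$, with a fixed $\sigma_0\in(0,1)$. Consider a smooth solution of the form \eqref{eq:g} on $(0,t_0]\times\Sigma$, whose slices have constant mean curvature $1/t$. Let $\cK$ be $t$ times the Weingarten map, and put
\[
\hat h=h(t^{-\cK}\cdot,t^{-\cK}\cdot),\qquad\Psi=tN^{-1}\partial_t\phi,\qquad\Phi=\phi-\Psi\log t.
\]
We call the solution \emph{quiescent} if:
\begin{enumerate}
\item $\hat h$, $\cK$, $\Psi$ and $\Phi$ converge as $t\to0$, in every $C^k$ and at a rate $t^\eps$, and the limit of $\hat h$ is a Riemannian metric;
\item the limits satisfy $\tr\cK^2+\Psi^2=1$;
\item the eigenvalues of the limit of $\cK$ are everywhere distinct, and satisfy $p_I+p_J-p_L<1$ whenever $I\neq J$.
\end{enumerate}
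The main theorem of Franco-Grisales and Ringstr\"om \cite{FGR}, which builds on \cite{OPR,FRS}, produces quiescent solutions in this gauge when $U\geq0$. It applies to all constant mean curvature initial data for which $\hat h^{-1}$ is bounded, $(\hat h,\cK,\Psi,\Phi)$ is bounded in a sufficiently high Sobolev norm, condition 3 holds with a margin, and the mean curvature is large enough in terms of these bounds.

\begin{thm}\label{thm:einstein}
Every quiescent solution is a Kasner-type big bang on $(0,t_1]\times\Sigma$ for some $t_1>0$. Theorem \ref{thm:main} applies to it with any constant $V$, and with $V=U^{(2)}(\phi)$.
\end{thm}

\begin{proof}
For small $t$, the eigenvalues $p_I$ of $\cK$ are distinct. On each set of a finite open cover of $\Sigma$, choose $\hat h$-unit eigenvectors $\xi_I$. The $p_I$, the $\xi_I$ and their structure coefficients $c_{IJ}^L$ are bounded. The fields $E_I=t^{1-p_I}\xi_I$ are orthonormal for $\tilde h=t^{-2}h$, and
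\[
[E_I,E_J]=\sum_Lt^{1-p_I-p_J+p_L}c_{IJ}^LE_L-\log t\,\big(E_I(p_J)E_J-E_J(p_I)E_I\big).
\]
Condition 3 with $L=J$ gives $p_I<1$ in the limit. So the $E_I$ are negligible, and by condition 3 so are their structure coefficients.

In this proof, we call a tensor bounded or negligible if its components in these frames are. By the above, the connection $\tilde\nabla$ of $\tilde h$ maps bounded tensors to negligible ones, and the curvature of $\tilde h$ is negligible. Since $\phi=\Phi+\Psi\log t$ and $|\Psi|\leq1$ in the limit, $d\phi$ and all the functions $t^2U^{(j)}(\phi)$ are negligible.

Let $\tilde\Delta=\tr_{\tilde h}\tilde\nabla^2$, and raise indices with $\tilde h$. The evolution equations and the lapse equation are
\begin{align*}
\tilde h'&=2\tilde h\big((N\cK-1)\cdot,\cdot\big),\qquad\phi'=N\Psi,\\
\cK'&=(1-N)\cK+\tilde\nabla^2N-N\big(\Ric_{\tilde h}-d\phi\otimes d\phi-\tfrac2{n-1}t^2U(\phi)\big),\\
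\Psi'&=(1-N)\Psi+\dv_{\tilde h}(N\,d\phi)-Nt^2U^{(1)}(\phi),\\
1&=(\varrho-\tilde\Delta)N,\qquad\varrho=\tr\cK^2+\Psi^2-\tfrac2{n-1}t^2U(\phi).
\end{align*}
By conditions 1 and 2, $\varrho-1$ is negligible.

Take a partition of unity $\sum\zeta_\alpha^2=1$ subordinate to the cover. The fields $\zeta_\alpha E_I$ satisfy (B2) for the cometric $\tilde h^{-1}$. If $\tilde A$ is the corresponding operator, then $\varrho-\tilde\Delta=1+\tilde A+W$ with $W\in\cW$. By Point 3 of Lemma \ref{lem:W} and Sobolev embedding, a smooth function $f$ is negligible whenever $(\varrho-\tilde\Delta)f$ is. We use this three times.

First, $(\varrho-\tilde\Delta)(N-1)=1-\varrho$, so $N-1$ is negligible. The equations then show that $\tilde h'$ and $\phi'$ are bounded, and that $\cK'$, $\Psi'$ and $\varrho'$ are negligible.

Second, we differentiate the lapse equation. The $\tau$-derivatives of $\tilde\nabla$ and $\Ric_{\tilde h}$ are contractions of $\tilde\nabla\tilde h'$ and $\tilde\nabla^2\tilde h'$, so they are negligible. Hence $(\varrho-\tilde\Delta)N'=-\varrho'N+\tilde\Delta'N$ is negligible, and so is $N'$. Differentiating the evolution equations once, we see that $\tilde h''$ and $\phi''$ are bounded, and that $\cK''$, $\Psi''$ and $\varrho''$ are negligible.

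Third, the function
\[
(\varrho-\tilde\Delta)N''=-\varrho''N-2\varrho'N'+2\tilde\Delta'N'+\tilde\Delta''N
\]
is negligible, and so is $N''$.

Now $\sa=N^2\tilde h^{-1}$, so (B2) holds with the fields $N\zeta_\alpha E_I$. We have $\sa'=2(1-N\cK+N'/N)\sa$. The eigenvalues of the factor in parentheses converge uniformly to the positive limits of $1-p_I$, and $\sa''$ is bounded. This gives (B1) for small $t$. Finally, $(\log m)'=N-1-N'/N$ is negligible, and so are $(tN)^2$ and $(tN)^2U^{(2)}(\phi)$.
\end{proof}

\section{A regularity result}\label{sec:regularity}

\subsection{The logarithmic loss}
We now describe $\varphi$ and $\psi$ separately. As in \cite[\S7]{Usula}, we use Sobolev spaces with a logarithmic weight. Let $H^{s,\theta}_{\log}$ be the space of distributions $f$ with $(1+\log P)^\theta f\in H^s$.

\begin{thm}\label{thm:log}
In the setting of Theorem \ref{thm:main}, we have $\psi\in H^s$ and $\varphi\in H_{\log}^{s,-1}$. For a residual set of data in $\cH^s_C$, we have $\psi\notin H_{\log}^{s,\theta}$ and $\varphi\notin H_{\log}^{s,\theta-1}$ for every $\theta>0$.
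\end{thm}

\begin{proof}
Let $\Pi_k$ be the spectral projector of $P$ for $[2^k,2^{k+1})$, where $k\geq0$. By \eqref{eq:AR}, for every $r\in\R$,
\[
\|\Lambda\Pi_kf\|_r\leq C\int_{-\infty}^0\min(1,4^ke^{\eps\tau})\,d\tau\;\|\Pi_kf\|_r\leq C(1+k)\|\Pi_kf\|_r.
\]
Taking $r=s\pm1$, we get
\[
\|\Pi_j\Lambda\Pi_kf\|_s\leq C(1+k)2^{-|j-k|}\|\Pi_kf\|_s.
\]
Since $1+k\leq(1+j)(1+|j-k|)$, Schur's test shows that $\Lambda:H^s\to H_{\log}^{s,-1}$ is bounded. The first claim follows from Theorem \ref{thm:main}.

By \eqref{eq:monotone}, $A\geq ce^{K\tau}\Delta_0$. Therefore $AR\geq1-(1+ce^{K\tau}\Delta_0)^{-1}$, and integration gives
\[
\Lambda\geq K^{-1}\log(1+c\Delta_0).
\]
Testing on eigenfunctions of $\Delta_0$, we see that $\Lambda$ is not bounded from $H^s$ to $H_{\log}^{s,\theta-1}$ for any $\theta>0$. Neither is the identity from $H^s$ to $H_{\log}^{s,\theta}$.

The pairs $(\Lambda\psi,\psi)$ with $\psi\in H^s$ lie in $\cH^s_\infty$, which is the range of $\cS$. So the norm of $\varphi$ in $H_{\log}^{s,\theta-1}$ and the norm of $\psi$ in $H_{\log}^{s,\theta}$ are unbounded on the unit ball of $\cH^s_C$. They are lower semicontinuous, so their sublevel sets are closed and nowhere dense. We conclude by taking $\theta=1/k$ for $k\in\mathbb N$.
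\end{proof}

\subsection{The guiding example (continued)}\label{subsec:ex3}
We finish by computing the leading behavior of $\Lambda$ for the metric \eqref{eq:example}. Put
\[
\ell(x)=\frac1{1-\max_jp_j(x)}.
\]

\begin{prop}\label{prop:packets}
Let $S$ be a smooth real function, and let $O$ be an open set on which $e_jS\neq0$ for all $j$. For every $b\in C_c^\infty(O)$,
\[
\frac1{\log\mu}\,e^{-i\mu S}\Lambda(e^{i\mu S}b)\longrightarrow\ell\,b\quad\text{in }L^2\text{ as }\mu\to\infty.
\]
In particular, the range of $\cS$ on $\cH^0_C$ determines the function $\max_jp_j$.
\end{prop}

\begin{proof}
Put $f=e^{i\mu S}b$ and $\tau=-r\log\mu$, so that $X_j=\mu^{-r(1-p_j)}e_j$. Fix $r>0$ for the moment.

If $b$ is supported in $\{\ell<r\}$, then $\|ARf\|\leq\|A^{1/2}f\|\to0$. Suppose instead that $b$ is supported in $\{r(1-p_j)<1\}$ for some $j$. Then
\[
k=\frac{\mu^{r(1-p_j)-1}}{i\,e_jS}\,f
\]
satisfies $\|k\|\to0$ and $\|X_jk-f\|\leq C\mu^{-1}\log\mu$. The operator $RX_j$ is uniformly bounded on $L^2$, so $Rf\to0$.

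For all but countably many $r$, the set $\{\ell=r\}$ has measure zero. The two kinds of $b$ just considered then span a dense subspace of $L^2(O)$. Since $\|AR\|\leq1$, for such $r$ and every $b\in C_c^\infty(O)$ we get
\[
e^{-i\mu S}ARf\to\mathbf 1_{\{\ell>r\}}\,b\quad\text{in }L^2.
\]
By \eqref{eq:monotone}, $\|ARf\|\leq C\min(1,\mu^{1-\kappa r})$. Dominated convergence in
\[
\frac{\Lambda f}{\log\mu}=\int_0^\infty ARf\,dr
\]
proves the first claim.

Suppose that two metrics of the form \eqref{eq:example} have the same space $\cH^0_\infty$. Then $\Lambda-\tilde\Lambda$ maps $L^2$ to itself, and it is bounded by the closed graph theorem. Near any point, we can choose $S$ admissible for both frames. The first claim then gives $\ell=\tilde\ell$ there.
\end{proof}

Thus, once the largest exponent varies in space, no function of a fixed Laplacian can serve as the twist, even to leading order.

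\appendix
\section{Differentiability in time}

We justify the differentiations in \S\ref{sec:model} and \S\ref{sec:twist}. The bounds here are only locally uniform in $\tau$, and none of them enters the constants above.

By ellipticity, $\|B^sf\|$ is an equivalent norm on $H^s$. So all the functions of $B$ used above preserve $C^\infty$. Moreover, $(1+A+\mu^2)^{-1}$ is $O((1+\mu^2)^{-1})$ on $H^s$, and $O(1)$ as a map $H^s\to H^{s+2}$. By the resolvent identity, each of its $\tau$-derivatives is also $O((1+\mu^2)^{-1})$ on $H^s$. The formula
\[
B^{-1}=\frac2\pi\int_0^\infty(1+A+\mu^2)^{-1}d\mu
\]
then shows that $B=(1+A)B^{-1}$ is a smooth function of $\tau$, with values in the bounded maps $H^{s+2}\to H^s$. The resolvent identity shows that $G$ is differentiable, with $G'=-GB'G$.

The semigroup $e^{-rB}$ is $O(e^{-r})$ on $H^s$. Duhamel's formula gives
\[
(e^{-rB})'=-\int_0^re^{-(r-r_1)B}B'e^{-r_1B}\,dr_1,
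\]
which is $O(re^{-r})$ as a map $H^{s+2}\to H^s$. Hence the integral defining $\sS(F)$ converges on $C^\infty$, and $Z=2\sS(B')$ is continuously differentiable in $\tau$ as an operator on $C^\infty$. The Leibniz rule therefore applies to every product that we differentiated.

\end{document}
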